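\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\widehat{B}_N}
\newcommand{\Op}{\operatorname{Op}_N^{\mathrm{W}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Spectral projection for the quantized baker's map]{A short proof of the spectral projection estimates for the quantized baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shou's pointwise estimates for the spectral projections of the Balazs--Voros baker's map, in all windows $I(N)$ with $|I(N)|\log N\to\infty$. The proof uses only two facts about the matrix: it is unitary, and its entries decay like $1/|x-2y|$. An induction on $\ell^2$ tails replaces the propagation of coherent states, and the discontinuities of the classical map play no role. The argument also gives a smaller exceptional set and the remainder $\mathcal{O}(1/\log N)$. The windowed generalized Weyl law follows in a few lines.
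\end{abstract}

\maketitle

\section{Introduction}

A basic question in quantum chaos is how the eigenvalues and eigenvectors of a quantum system reflect chaotic classical dynamics. Maps of the torus $\T^2=\R^2/\Z^2$ provide finite-dimensional models for this question. One of the most studied is the baker's map $(q,p)\mapsto(2q-\lfloor 2q\rfloor,(p+\lfloor 2q\rfloor)/2)$. Balazs and Voros \cite{BV} quantized it, for even $N$, by the unitary matrix
\begin{equation}\label{eqn:bv}
\B=\widehat F_N^{-1}\begin{pmatrix}\widehat F_{N/2}&0\\0&\widehat F_{N/2}\end{pmatrix},
\qquad (\widehat F_N)_{xy}=\frac{1}{\sqrt N}e^{-2\pi ixy/N}.
\end{equation}
Rows and columns are indexed by $\Z_N=\Z/N\Z$, identified with $\{0,\dots,N-1\}$, and the semiclassical limit is $N\to\infty$.

Quantum ergodicity for $\B$ is due to De Bi\`evre and Degli Esposti \cite{DBDE} for observables depending on position, and to Degli Esposti, Nonnenmacher and Winn \cite{DNW} in general. Marklof and O'Keefe \cite{MOK} counted the eigenvalues of quantum maps in fixed arcs. Shou \cite{Shou} then proved a pointwise law in shrinking arcs: if $|I|\log N\to\infty$, the spectral projection of $\B$ onto $I$ agrees with $\frac{|I|}{2\pi}\mathrm{Id}$ up to $o(|I|)$ in every entry outside a small explicit set.

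The proof in \cite{Shou}, which is the only one we know of, reduces the problem to bounds on the entries of $\B^k$ for $k=o(\log N)$. These bounds are obtained by expanding position states in coherent states, iterating the propagation theorem of \cite{DNW}, cutting out neighborhoods of the discontinuities, and estimating Gaussian integrals. Beurling--Selberg polynomials then lead from the powers to the projection.

In this article we keep the reduction to matrix powers and the removal of entries near the classical graphs, both of which come from \cite{pw,Shou}. We bound the powers by a direct induction, which needs a geometric sum, unitarity and the Cauchy--Schwarz inequality. The Erd\H os--Tur\'an inequality \cite{ET} then treats diagonal and off-diagonal entries together. We include its short proof by the method of Ganelius \cite{Ganelius}, so the main results rely on no cited theorem.

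The induction has several precedents. The slow decay of the entries of baker matrices away from the classical graph is well known; see for example \cite{NZ}. Bonechi and De Bi\`evre \cite{BDB} studied the localization of the phase space distributions of evolved position states for logarithmic times. Dyatlov and Jin \cite[\S2]{DJ} iterated kernel bounds in the position basis for open baker's maps, where smooth cutoffs make the kernel decay rapidly. There is no such cutoff in \eqref{eqn:bv}. To handle the slow decay we borrow an idea from Stein's note \cite{Stein} on singular integrals: an $L^2$ bound and a bound on the size of the kernel are enough for estimates with small power weights.

\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:setup} fixes notation, counts the exceptional entries and states the propagation bound, which is proved in Section~\ref{sec:powers}. Section~\ref{sec:proj} deduces the spectral projection estimates, and Section~\ref{sec:weyl} the Weyl laws. Appendix~\ref{sec:q} adds a weight to the window. We do not discuss the random states or the Walsh quantization that are also studied in \cite{Shou}.

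\section{Main results}\label{sec:main}

Throughout, $N$ is even and $(\varphi_j)_j$ is any orthonormal eigenbasis of $\B$, with eigenvalues $e^{i\theta_j}$. An arc is any connected subset $I$ of $\R/2\pi\Z$, and $|I|$ is its length. We write
\[
P_I=\sum_{\theta_j\in I}|\varphi_j\rangle\langle\varphi_j|,\qquad E_I=P_I-\frac{|I|}{2\pi}\,\mathrm{Id}.
\]
The letter $C$ denotes absolute constants. None of the numerical constants is optimized.

\subsection{Spectral projection in a window}
Our goal is the following theorem.

\begin{thm}[windowed spectral projection, {\cite[Theorem 2.1]{Shou}}]\label{thm:shou}
Let $I(N)$ be arcs with $|I(N)|\log N\to\infty$. There are sets $\widetilde A_N\subset\Z_N^2$, independent of the position of $I(N)$, which contain $o(N|I(N)|)$ diagonal pairs and $o(N^2|I(N)|)$ pairs in all, such that
\begin{align*}
(P_{I(N)})_{xx}&=\frac{|I(N)|}{2\pi}(1+o(1))&&\text{if }(x,x)\notin\widetilde A_N,\\
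(P_{I(N)})_{xy}&=o(|I(N)|)&&\text{if }(x,y)\notin\widetilde A_N\text{ and }x\ne y.
\end{align*}
The errors are uniform in these entries and in the position of $I(N)$. One may take for $\widetilde A_N$ the explicit set \eqref{eqn:A}, with any admissible choice of the parameters \eqref{eqn:param}.
\end{thm}

We deduce it from an inequality valid for each $N$. For $x,y\in\Z_N$ put
\[
d(x,y)=\max\{1,\dist(x-y,N\Z)\}.
\]
For an integer $J\ge1$ and a real $W\ge1$, define the \emph{classical set}
\[
\mathcal C(J,W)=\big\{(x,y)\in\Z_N^2:\ d(u,2^kv)\le W\text{ for some }u,v\in\{x,y\}\text{ and some }1\le k\le J\big\}.
\]
The case $u=v$ is included.

\begin{thm}[finite $N$ estimate]\label{thm:main}
For every integer $J\ge1$, every arc $I$ and every $(x,y)\notin\mathcal C(J,2^{24J})$,
\[
|(E_I)_{xy}|\le\frac{12}{J}.
\]
\end{thm}

\begin{rmk}
By Lemma~\ref{lem:count} below, at most $24\cdot2^{25J}$ diagonal entries are excluded, whatever the value of $N$. The choice
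\begin{equation}\label{eqn:JN}
J_N=\big\lceil\tfrac1{50}\log_2N\big\rceil
\end{equation}
gives the error $\mathcal O(1/\log N)$ for all arcs at once, outside $\mathcal O(N^{1/2})$ diagonal entries and $\mathcal O(N^{3/2})$ entries in all. In \cite{Shou} the error is $\mathcal O(1/J)$ with $J=o(\log N)$, and about $N^{2/3}$ diagonal entries are excluded. Some exceptions are unavoidable \cite[Proposition 7.2]{Shou}.
\end{rmk}

\subsection{Weyl laws in a window}
Let $\Op(f)$ be the Weyl quantization of $f$, recalled in Section~\ref{subsec:quant}.

\begin{thm}[generalized Weyl law]\label{thm:weyl}
For every arc $I$ and every $f\in C^\infty(\T^2)$,
\[
\bigg|\frac1N\sum_{\theta_j\in I}\langle\varphi_j|\Op(f)|\varphi_j\rangle-\frac{|I|}{2\pi}\int_{\T^2}f\bigg|\le\frac{C\|f\|_{C^3}}{\log N}.
\]
\end{thm}

Dividing by $|I|/2\pi$ gives \cite[Theorem 2.2]{Shou}. The case $f=1$ counts eigenvalues.

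\begin{cor}[eigenvalue counting]\label{cor:count}
Uniformly over all arcs $I$, we have $\#\{j:\theta_j\in I\}=\frac{N|I|}{2\pi}+\mathcal O\big(\frac{N}{\log N}\big)$.
\end{cor}

\section{Background and plan of the proof}\label{sec:setup}

\subsection{Quantization of observables}\label{subsec:quant}
This subsection is needed only for Theorem~\ref{thm:weyl}. Let $|x\rangle$, $x\in\Z_N$, be the standard basis of $\C^N$. For $m=(m_1,m_2)\in\Z^2$ set
\begin{equation}\label{eqn:T}
T(m)|x\rangle=e^{\pi i m_2(2x+m_1)/N}|x+m_1\rangle .
\end{equation}
The Weyl quantization of $f\in C^\infty(\T^2)$ is
\[
\Op(f)=\sum_{m\in\Z^2}\widetilde f(m)T(m),\qquad
\widetilde f(m)=\int_{\T^2}f(q,p)e^{-2\pi i(qm_2-pm_1)}\,dq\,dp.
\]
Integration by parts gives $|\widetilde f(m)|\le C\|f\|_{C^3}(1+|m|)^{-3}$.

\subsection{The exceptional sets}\label{subsec:sets}
The function $d$ is symmetric and translation invariant, and it satisfies the triangle inequality. Moreover,
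\begin{equation}\label{eqn:ball}
d(2x,2y)\le2d(x,y),\qquad \#\{z\in\Z_N:d(z,c)\le r\}\le3r\quad\text{for all }r>0.
\end{equation}
Indeed, the ball is empty if $r<1$, and has at most $2r+1$ points otherwise.

\begin{lem}\label{lem:count}
For each $a\in\Z$, there are at most $24\cdot2^JW$ points $x\in\Z_N$ with $(x,x+a)\in\mathcal C(J,W)$.
\end{lem}
\begin{proof}
Fix $k$ and one of the four choices of $u,v\in\{x,x+a\}$. The condition $d(u,2^kv)\le W$ reads $d((2^k-1)x,b)\le W$, with $b$ independent of $x$. Multiplication by $2^k-1$ on $\Z_N$ has a kernel of size $\gcd(2^k-1,N)<2^k$, so there are at most $3W2^k$ solutions. Now sum over the four choices and over $k\le J$.
\end{proof}

We next recall the set excluded in \cite[\S3.2 and Definition 2]{Shou}. It is needed only to match the statement given there. Its parameters are
\begin{equation}\label{eqn:param}
J=\varepsilon(N)\log_2N,\qquad W=N^{\frac12+2\varepsilon(N)},\qquad\delta=10\sqrt{\frac{\log_2N}{N}},\qquad\gamma=N^{-1/3},
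\end{equation}
with $J$ rounded to an integer. They are admissible if $\varepsilon(N)\to0$ and $|I(N)|J\to\infty$; an example is $\varepsilon(N)=(|I(N)|\log N)^{-1/2}$. Let $\mathcal D$ consist of the $x\in\Z_N$ with $\dist(x/N,2^{-J}\Z)\le\delta$ or $\dist(x/N,\Z)\le\gamma$, and put
\begin{equation}\label{eqn:A}
\widetilde A_N=\mathcal C(J,W)\cup\{(x,y):x\in\mathcal D\text{ or }y\in\mathcal D\}.
\end{equation}
In the notation of \cite{Shou}, this set is $\widetilde A^W_{J,\delta,\gamma,N}$, and $\{x:(x,x)\in\widetilde A_N\}$ is $DA^W_{J,\delta,\gamma,N}$.

\subsection{Plan for Theorems~\ref{thm:shou} and \ref{thm:main}}
All the dynamics is contained in the following bound, which has no exceptional $y$.

\begin{prop}[tails of matrix powers]\label{prop:tail}
For all $y\in\Z_N$, all integers $k\ge0$ and all real $R>0$,
\begin{equation}\label{eqn:tail}
t_k(R):=\bigg(\sum_{x:\,d(x,2^ky)\ge R}|(\B^k)_{xy}|^2\bigg)^{1/2}\le32^kR^{-1/4}.
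\end{equation}
In particular, $|(\B^k)_{xy}|\le32^kd(x,2^ky)^{-1/4}$ for all $x,y\in\Z_N$.
\end{prop}

What matters is that each time step costs only a constant factor. Taking absolute values in the matrix product would cost a factor of order $\log N$ per step, which is too much for the full range of windows. We avoid this loss by using unitarity on the part of the state that is already far from the classical point.

Outside the classical set, the proposition shows that the first $J$ Fourier coefficients of the relevant spectral measures are small. The Erd\H os--Tur\'an inequality then shows that these measures are uniform on arcs up to an error $\mathcal O(1/J)$.

\section{Tails under time evolution, Proof of Proposition~\ref{prop:tail}}\label{sec:powers}

Multiplying out \eqref{eqn:bv} gives
\[
(\B)_{xz}=(-1)^{x\lfloor 2z/N\rfloor}\,\frac{\sqrt2}{N}\sum_{p=0}^{N/2-1}e^{2\pi ip(x-2z)/N}.
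\]
The sum equals $N/2$ if $x=2z$ in $\Z_N$. Otherwise its modulus is at most $|\sin(\pi(x-2z)/N)|^{-1}\le N/(2d(x,2z))$. In both cases,
\begin{equation}\label{eqn:kernel}
|(\B)_{xz}|\le\frac1{\sqrt2\,d(x,2z)}.
\end{equation}

We prove \eqref{eqn:tail} by induction on $k$. It holds for $k=0$, since $t_0(R)$ is $1$ for $R\le1$ and $0$ for $R>1$. Assume it for some $k$ and all $R$, and put $M=32^k$ and $c=2^ky$. Since $t_{k+1}(R)\le1$, we may suppose that $R\ge4$. Split
\[
\B^k|y\rangle=\psi_{\rm near}+\psi_{\rm far},
\]
where $\psi_{\rm near}$ is the restriction of $\B^k|y\rangle$ to $\{z:d(z,c)<R/4\}$.

For the far part, unitarity gives
\begin{equation}\label{eqn:far}
\|\B\psi_{\rm far}\|_2=t_k(R/4)\le\sqrt2\,MR^{-1/4}.
\end{equation}

The near part is supported on the shells $2^{-j}R\le d(z,c)<2^{1-j}R$ with $j\ge3$. By \eqref{eqn:ball}, the $j$th shell has at most $6\cdot2^{-j}R$ points. The Cauchy--Schwarz inequality on each shell gives
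\[
\|\psi_{\rm near}\|_1\le\sum_{j\ge3}(6\cdot2^{-j}R)^{1/2}\,t_k(2^{-j}R)\le\sqrt6\,MR^{1/4}\sum_{j\ge3}2^{-j/4}\le4\sqrt6\,MR^{1/4}.
\]
If $d(x,2c)\ge R$ and $d(z,c)<R/4$, then $d(x,2z)\ge d(x,2c)-2d(z,c)\ge\frac12d(x,2c)$. For such $x$, \eqref{eqn:kernel} therefore yields
\[
|(\B\psi_{\rm near})(x)|\le\frac{\sqrt2\,\|\psi_{\rm near}\|_1}{d(x,2c)}.
\]
The sum of $d(x,2c)^{-2}$ over these $x$ is at most $2\sum_{n\ge R}n^{-2}\le2/(R-1)\le3/R$. Together with \eqref{eqn:far}, this gives
\[
t_{k+1}(R)\le\sqrt2\,MR^{-1/4}+\sqrt{6/R}\;\|\psi_{\rm near}\|_1\le(\sqrt2+24)MR^{-1/4}\le32^{k+1}R^{-1/4},
\]
which completes the induction. The bound on a single entry is the case $R=d(x,2^ky)$. \qed

\section{Entries of the spectral projection, Proof of Theorems~\ref{thm:shou} and \ref{thm:main}}\label{sec:proj}

\subsection{The Erd\H os--Tur\'an inequality}
The following lemma and its proof are classical \cite{ET,Ganelius}.

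\begin{lem}\label{lem:ET}
Let $\mu$ be a probability measure on $\R/2\pi\Z$, and let $\widehat\mu(k)=\int e^{ik\theta}\,d\mu(\theta)$. For every integer $J\ge1$ and every arc $I$,
\[
\bigg|\mu(I)-\frac{|I|}{2\pi}\bigg|\le\frac8J+2S,\qquad\text{where }S=\sum_{k=1}^J\frac{|\widehat\mu(k)|}{k}.
\]
\end{lem}
\begin{proof}
Rescale the circle to $\R/\Z$, and let $\nu$ be $\mu$ minus Lebesgue measure. The complement of an arc is an arc, so $\Delta:=\sup_I\nu(I)=\sup_I|\nu(I)|$. The Fej\'er kernel
\[
K(t)=\sum_{|k|<J}\Big(1-\frac{|k|}J\Big)e^{2\pi ikt}=\frac{\sin^2\pi Jt}{J\sin^2\pi t}
\]
is a probability density on $[-\frac12,\frac12]$ bounded by $1/(4Jt^2)$. Its mass $\tau$ outside $[-h,h]$, where $h=2/J$, is thus at most $1/4$.

Given $I$, let $I'=I+[-h,h]$. If $|t|\le h$ then $I'+t\supset I$, so $\nu(I'+t)\ge\nu(I)-2h$. For all other $t$ we have $\nu(I'+t)\ge-\Delta$. Hence
\[
(1-\tau)(\nu(I)-2h)-\tau\Delta\le\int K(t)\,\nu(I'+t)\,dt=\int(K*\one_{I'})\,d\nu\le\sum_{0<|k|<J}\frac{|\widehat\mu(k)|}{\pi|k|}\le S.
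\]
Here we used that $\nu$ has total mass zero and that the $k$th Fourier coefficient of $\one_{I'}$ has modulus at most $1/(\pi|k|)$. Taking the supremum over $I$ gives $(1-2\tau)\Delta\le2h+S$, and so $\Delta\le8/J+2S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(x,y)\notin\mathcal C(J,2^{24J})$, where possibly $x=y$. By Proposition~\ref{prop:tail},
\[
|(\B^k)_{uv}|\le2^{5k-6J}\qquad\text{for }u,v\in\{x,y\}\text{ and }1\le k\le J.
\]
Let $\xi$ be a unit vector in the span of $|x\rangle$ and $|y\rangle$. Its spectral measure $\mu$ is the probability measure that puts mass $|\langle\varphi_j|\xi\rangle|^2$ at $\theta_j$ for each $j$. Thus $\mu(I)=\langle\xi|P_I|\xi\rangle$ and, for $1\le k\le J$,
\[
|\widehat\mu(k)|=|\langle\xi|\B^k|\xi\rangle|\le\|\xi\|_1^2\,2^{5k-6J}\le2\cdot2^{5k-6J}.
\]
So $S\le4\cdot2^{-J}\le2/J$, and Lemma~\ref{lem:ET} gives $|\langle\xi|E_I|\xi\rangle|\le12/J$. The principal submatrix of $E_I$ indexed by $\{x,y\}$ is Hermitian, so its norm is at most $12/J$. The same bound then holds for each of its entries. \qed

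\subsection{Proof of Theorem~\ref{thm:shou}}
Take admissible parameters \eqref{eqn:param}. For large $N$ we have $2^{24J}=N^{o(1)}\le W$, and hence $\mathcal C(J,2^{24J})\subset\widetilde A_N$. Theorem~\ref{thm:main} gives
\[
|(E_{I(N)})_{xy}|\le12/J=o(|I(N)|)\qquad\text{for all }(x,y)\notin\widetilde A_N.
\]
This proves both estimates with the stated uniformity. By Lemma~\ref{lem:count}, for each $a$ the number of $x$ with $(x,x+a)\in\widetilde A_N$ is at most
\[
24\cdot2^JW+2\,\#\mathcal D=\mathcal O(2^JW+2^J\delta N+\gamma N)=\mathcal O(N^{2/3})=o(N|I(N)|).
\]
The case $a=0$ counts the diagonal pairs, and summing over $a\in\Z_N$ counts all pairs. \qed

\section{Weyl law and quantum ergodicity in a window}\label{sec:weyl}

\subsection{Proof of Theorem~\ref{thm:weyl}}
Take $J=J_N$ from \eqref{eqn:JN}. All entries of $E_I$ have modulus at most $\|E_I\|\le1$. So \eqref{eqn:T}, Theorem~\ref{thm:main} and Lemma~\ref{lem:count} give, uniformly in $m\in\Z^2$,
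\[
|\Tr(E_IT(m))|\le\sum_{x\in\Z_N}|(E_I)_{x,x+m_1}|\le\frac{12N}{J}+24\cdot2^{25J}\le\frac{CN}{\log N}.
\]
Since $\sum_m|\widetilde f(m)|\le C\|f\|_{C^3}$, it follows that
\[
\bigg|\frac1N\Tr\big(P_I\Op(f)\big)-\frac{|I|}{2\pi}\cdot\frac1N\Tr\Op(f)\bigg|\le\frac{C\|f\|_{C^3}}{\log N}.
\]
Finally, $T(0)=\mathrm{Id}$, and $\Tr T(m)=0$ unless $m\in N\Z^2$. Therefore $\frac1N\Tr\Op(f)$ differs from $\int_{\T^2}f$ by at most $\sum_{m\ne0}|\widetilde f(Nm)|\le C\|f\|_{C^3}N^{-3}$. \qed

\subsection{A remark on quantum ergodicity}
In \cite{Shou}, the generalized Weyl law is combined with an Egorov theorem to show that the quantum variance in a window tends to zero. This step can also be shortened. The main theorem of \cite{DNW}, which we have not used above, states that for each $f\in C^\infty(\T^2)$ there is a constant $C(f)$ such that, for all even $N$,
\[
\frac1N\sum_{j}\bigg|\langle\varphi_j|\Op(f)|\varphi_j\rangle-\int_{\T^2}f\bigg|^2\le\frac{C(f)}{\log N}.
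\]
Discard the terms with $\theta_j\notin I(N)$ and multiply by $2\pi/|I(N)|$. This bounds the windowed variance by $2\pi C(f)/(|I(N)|\log N)$, which proves \cite[Theorem 2.4]{Shou}.

\appendix
\section{Weighted windows}\label{sec:q}

Our bounds hold for all arcs at once, so they pass to weighted windows by integration. Let $g\in C^1(\R/2\pi\Z)$. Lift $I$ bijectively to a real interval with endpoints $\alpha\le\beta$, and let $I_t=\{\theta\in I:\theta\ge t\}$. Then $g\one_I=g(\alpha)\one_I+\int_\alpha^\beta g'(t)\one_{I_t}\,dt$, and so
\[
\sum_{\theta_j\in I}g(\theta_j)|\varphi_j\rangle\langle\varphi_j|-\bigg(\frac1{2\pi}\int_Ig\bigg)\mathrm{Id}=g(\alpha)E_I+\int_\alpha^\beta g'(t)E_{I_t}\,dt.
\]
Thus Theorems~\ref{thm:main} and \ref{thm:weyl} and Corollary~\ref{cor:count} hold with the weight $g(\theta_j)$ inserted, with $|I|$ replaced by $\int_Ig$, and with the error multiplied by $V=\|g\|_\infty+|I|\,\|g'\|_\infty$.

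If $g$ is $C^2$, then $\|g'\|_\infty\le\pi\|g''\|_\infty$, because $g'$ has mean zero. Suppose that $|I(N)|\log N\to\infty$ and $\|g_N''\|_\infty=o(\log N)$. As in \cite{Shou}, let $\varepsilon(N)$ in \eqref{eqn:param} tend to zero so slowly that also $\|g_N''\|_\infty/J\to0$. Then $V/J=o(|I(N)|)(1+\|g_N\|_\infty)$, which gives \cite[Theorem B.1]{Shou}.

\end{document}
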